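\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{natbib}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\PB}{P_{\mathrm{B}}}
\newcommand{\PM}{P_{\mathrm{M}}}
\newcommand{\PS}{P_{\mathrm{S}}}
\newcommand{\DB}{\Dir_{\mathrm{B}}}
\newcommand{\DM}{\Dir_{\mathrm{M}}}
\newcommand{\DS}{\Dir_{\mathrm{S}}}
\newcommand{\TV}[1]{\Vert #1 \Vert_{\mathrm{TV}}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Biased progressive sampling in the No-U-Turn Sampler\\ is optimal up to a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

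\begin{document}
\maketitle

\begin{abstract}
We compare the rules by which the No-U-Turn Sampler selects its next state from a simulated orbit. For every target, dimension and step size, we show that biased progressive selection, the rule used in Stan, never has a larger asymptotic variance or a smaller spectral gap than multinomial selection, and that it improves the gap by at most a factor of two. Using a maximal inequality along the orbit, we then show that no reversible selection rule improves on the gap of either by more than a factor of six. The original slice rule, in contrast, can lose a factor proportional to the length of the orbit. Bou-Rabee and Oberd\"orster asked what effect biased progressive selection has on mixing; comparisons have so far been available only for Gaussian or otherwise restricted targets. We show that, periodicity aside, the two rules have the same warm-start mixing times up to a logarithmic factor and a change of accuracy, and that one is geometrically ergodic exactly when the other is. Examples show that the factor two is sharp, that six cannot be replaced by less than $7/2$, and that periodicity can occur.
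\end{abstract}

\section{Introduction}
\label{sec.intro}

The No-U-Turn Sampler \citep{HG2014}, or NUTS, is the default Markov chain Monte Carlo algorithm in Stan and in several other probabilistic programming systems. Each iteration draws a momentum, simulates a discretised Hamiltonian trajectory until it begins to turn back, and selects the next state from the resulting \emph{orbit}. Almost all of the computational effort goes into building the orbit, so any improvement in the final selection comes essentially for free.

Three selection rules are well known. \citet{HG2014} used a slice variable. Multinomial selection picks each state with probability proportional to its density. Biased progressive selection favours the most recently simulated half of the orbit and is the rule implemented in Stan; see \citet[Appendix~A]{Betancourt2017} for both. The preference for the last rule rests largely on experiment, and much of the quantitative theory concerns the simpler multinomial rule \citep{BO2024,Oberdorster2025}. \citet[Problem~3]{BO2024} therefore asked what effect biased progressive sampling has on the mixing time. \citet{DGKSV2023} gave conditions under which Stan's sampler is ergodic and geometrically ergodic. \citet{GKGDT2026} obtained parallel results for the multinomial rule and, as a partial answer to the problem, compared mixing time bounds for the two rules on the standard Gaussian target, where they found a smaller constant for biased progressive selection. \citet{Bala2026} also derived quantitative bounds for both samplers. To our knowledge, no inequality between the two samplers that is valid for general targets is known, nor any limit on what a better rule might achieve.

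In this article we provide both, with no smoothness, convexity or tail condition on the target. Theorem~\ref{thm.order} shows that biased progressive selection is at least as efficient as multinomial selection for every square-integrable function, and at most twice as efficient in the sense of Dirichlet forms. Theorem~\ref{thm.optimal} shows that both are within a factor of six of every reversible rule that selects from the same orbit, including rules that are tailored to the target and to the function of interest. It also bounds the gain from the choice of weights in the apogee-to-apogee path sampler, which is the subject of Problem~4 of \citet{BO2024}. Theorem~\ref{thm.mixing} turns these inequalities into comparisons of mixing times and of geometric ergodicity. We then examine the sharpness of the results and illustrate them with a Gaussian example. Proofs are in the Appendix.

We write $x\wedge y=\min\{x,y\}$ and $x_+=\max\{x,0\}$. For a probability measure $\pi$ we set $\pi(f)=\int f\,\md\pi$ and denote the inner product of $L^2(\pi)$ by $\langle\cdot,\cdot\rangle$. Total variation distance is $\TV{\nu-\pi}=\sup_A|\nu(A)-\pi(A)|$. An \emph{interval} is a finite set of consecutive integers.

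\section{Main results}
\label{sec.main}

\subsection{Dirichlet forms, asymptotic variance and mixing times}

Let $P$ be a $\pi$-reversible Markov kernel and $(X_k)_{k\ge0}$ the associated stationary chain. For $f\in L^2(\pi)$, the Dirichlet form, spectral gap and asymptotic variance are
\[
\Dir_P(f)=\tfrac12\E\big[\{f(X_1)-f(X_0)\}^2\big],\qquad
\gap(P)=\inf_{\var_\pi(g)=1}\Dir_P(g),\qquad
\V(f,P)=\lim_{n\to\infty}\frac1n\var\Big\{\sum_{k=1}^nf(X_k)\Big\}.
\]
The limit exists in $[0,\infty]$, and when $\pi(f)=0$ the spectral theorem gives \citep{KV1986}
\begin{equation}\label{eq.variational}
\V(f,P)+\var_\pi(f)=2\sup_{g\in L^2(\pi)}\{2\langle f,g\rangle-\Dir_P(g)\}.
\end{equation}
Rescaling $g$ yields the following standard comparison \citep{CPS1990,ALV2018}. If $P$ and $Q$ are $\pi$-reversible and $\Dir_Q(g)\le C\Dir_P(g)$ for all $g\in L^2(\pi)$, then
\begin{equation}\label{eq.compare}
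\gap(Q)\le C\,\gap(P),\qquad
\V(f,P)+\var_\pi(f)\le C\{\V(f,Q)+\var_\pi(f)\}.
\end{equation}
For $\beta\ge1$, the mixing time from $\beta$-warm starts is
\[
\tau(\epsilon,\beta,P)=\inf\big\{n\ge0:\TV{\nu P^n-\pi}\le\epsilon\text{ for every probability measure }\nu\le\beta\pi\big\}.
\]
We call $P$ \emph{ergodic} if $\TV{P^n(x,\cdot)-\pi}\to0$ for $\pi$-almost every $x$, and \emph{geometrically ergodic} if its operator norm on the mean-zero functions of $L^2(\pi)$ is less than one. For an ergodic reversible kernel, the latter is equivalent to geometric convergence in total variation from $\pi$-almost every point \citep{RR1997,RT2001}.

\subsection{Dynamic Hamiltonian Monte Carlo}
\label{sec.dhmc}

We use the framework of \citet{DGKSV2023}. Let $\pi$ have a positive density on $\bR^d$, and let $\mu(z)$, for $z=(x,p)$, be the product of this density and a Gaussian density for the momentum $p$. Let $\Phi$ be a bimeasurable, volume-preserving bijection of $\bR^{2d}$. The main example is the leapfrog map with step size $h$, which has these properties for any measurable force field. For $j\in\mathbb{Z}$ we write
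\[
z_j=(x_j,p_j)=\Phi^j(z),\qquad w_j=\mu(z_j).
\]
From the position $x$, one iteration draws a fresh momentum $p$, then an interval $I\ni0$ with probability $o(I\mid z)$, then an index $J\in I$ with probability $r(J\mid z,I)$, and moves to $x_J$. We refer to $I$ as the orbit and to $r$ as the \emph{selection rule}. Throughout, the probability of an orbit does not depend on which of its states it was started from:
\begin{equation}\label{eq.symmetry}
o(I-j\mid z_j)=o(I\mid z),\qquad j\in I.
\end{equation}

NUTS builds $I$ by doubling. An interval of length $2^k$ is divided into halves, quarters and so on, which together with the interval itself form its \emph{blocks}. A block with at least two elements may be \emph{flagged}, according to any criterion that depends only on its list of states. The usual criterion flags $\{i,\ldots,j\}$ if $(x_j-x_i)^\top p_i<0$ or $(x_j-x_i)^\top p_j<0$. Starting from $\{0\}$, the algorithm repeatedly proposes to append an interval of the current length, on the left or the right with equal probability. If the proposal has a flagged block, it is discarded and the algorithm stops. Otherwise it is appended, and the algorithm stops if the union is flagged or has the maximal length $N=2^K$. An orbit of length $2^k$ is thus reached from any of its states with probability $2^{-k}$ if none of its proper blocks is flagged, and with probability zero otherwise. The probability of then stopping does not involve the starting state, so \eqref{eq.symmetry} holds. As in the theoretical work cited above, we leave out the divergence check that implementations measure from the initial state.

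For $A\subseteq I$ put $W_A=\sum_{j\in A}w_j$, and let $q_j=w_j/W_I$. To \emph{sample from} $A$ is to choose $j\in A$ with probability $w_j/W_A$. The three rules of Section~\ref{sec.intro} are as follows.
\begin{enumerate}
\item \emph{Multinomial selection} samples from $I$.
\item \emph{Biased progressive selection} keeps a candidate, initially $0$. When $A'$ is appended to the current interval $A$, the candidate is replaced by a sample from $A'$ with probability $1\wedge(W_{A'}/W_A)$. The last candidate is selected.
\item \emph{Slice selection} draws $u$ uniformly from $(0,w_0)$ and applies the second rule with each $w_j$ replaced by the indicator of $\{w_j\ge u\}$. This is the efficient version in \citet{HG2014}.
\end{enumerate}
We denote the resulting kernels on $\bR^d$ by $\PM$, $\PB$ and $\PS$, and their Dirichlet forms by $\DM$, $\DB$ and $\DS$. All three are $\pi$-reversible. At stationarity they generate orbits with the same law, so they have the same expected number of gradient evaluations per iteration.

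\subsection{Biased progressive and multinomial selection}

When the two halves of the orbit have equal weight, biased progressive selection never stays in the current half, whereas multinomial selection does so with probability $1/2$. The transition probabilities are therefore not ordered in the sense of \citet{Peskun1973}. The Dirichlet forms, however, are.

\begin{theorem}\label{thm.order}
For NUTS with any target, integrator, flagging criterion and maximal length,
\[
\DM(f)\le\DB(f)\le2\DM(f),\qquad f\in L^2(\pi).
\]
\end{theorem}

Combining this with \eqref{eq.compare} gives the following.

\begin{corollary}\label{cor.order}
The gaps satisfy $\gap(\PM)\le\gap(\PB)\le2\,\gap(\PM)$, and for every $f\in L^2(\pi)$,
\begin{equation}\label{eq.variance}
\V(f,\PB)\le\V(f,\PM)\le2\V(f,\PB)+\var_\pi(f).
\end{equation}
In particular, the same functions have finite asymptotic variance under the two rules.
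\end{corollary}

Every lower bound on the gap of multinomial NUTS, and every upper bound on its asymptotic variance, therefore applies unchanged to Stan's rule.

\subsection{General selection rules}

It is natural to ask whether a more elaborate rule could do much better. Let $\bar r(j\mid z)=\sum_I o(I\mid z)\,r(j\mid z,I)$ be the probability of moving $j$ steps. We call a rule \emph{reversible} if
\begin{equation}\label{eq.reversible}
w_0\,\bar r(j\mid z)=w_j\,\bar r(-j\mid z_j)\qquad\text{for all $z$ and $j$}.
\end{equation}
This is detailed balance in phase space, and it makes the kernel on $\bR^d$ $\pi$-reversible. We call the rule \emph{orbitwise reversible} if $w_0\,r(j\mid z,I)=w_j\,r(-j\mid z_j,I-j)$ for all $z$, $I$ and $j\in I$. By \eqref{eq.symmetry}, this implies \eqref{eq.reversible}. The three rules above are orbitwise reversible. The larger class defined by \eqref{eq.reversible} allows a move made within one orbit to be balanced by a move made within another. For example, it contains the rule that proposes the far end of the orbit and applies a Metropolis--Hastings correction. A rule may depend on the whole trajectory through $z$, and need not be cheap to implement.

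\begin{theorem}\label{thm.optimal}
Let the orbit distribution satisfy \eqref{eq.symmetry}, and let $P$ be the kernel given by any reversible selection rule. Then
\[
\Dir_P(f)\le6\,\DM(f),\qquad f\in L^2(\pi).
\]
If the rule is orbitwise reversible, the constant $6$ may be replaced by $2$.
\end{theorem}

\begin{corollary}\label{cor.optimal}
For NUTS orbits, any reversible rule and any $f\in L^2(\pi)$,
\[
\gap(P)\le6\,\gap(\PB),\qquad
\V(f,\PB)+\var_\pi(f)\le6\{\V(f,P)+\var_\pi(f)\}.
\]
\end{corollary}

\begin{remark}
The apogee-to-apogee path sampler \citep{SUL2023} chooses a path with probabilities satisfying \eqref{eq.symmetry}, proposes one of its states according to user-specified weights, and applies a Metropolis--Hastings correction on that path. This is an orbitwise reversible rule, and weights proportional to $\mu$ give multinomial selection. No weighting scheme can therefore achieve more than twice the gap of these weights.
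\end{remark}

\begin{remark}
Proposing the state added by the first doubling, and accepting it with the Metropolis probability, is orbitwise reversible. For the leapfrog map it gives the Metropolis-adjusted Langevin algorithm. On every target, $\PM$ and $\PB$ thus have at least half the gap of that algorithm with the same step size.
\end{remark}

The slice rule has no comparable guarantee. Proposition~\ref{prop.tight} below shows that the factor $N$ in the next result has the right order.

\begin{proposition}\label{prop.slice}
For NUTS with maximal length $N$, we have $N^{-1}\DM(f)\le\DS(f)\le2\DM(f)$ for all $f\in L^2(\pi)$.
\end{proposition}

\subsection{Convergence to equilibrium}

Unlike $\PM$, the operator $\PB$ can have negative spectrum, which reduces asymptotic variances but may delay convergence. Let $\PB'=(\mathrm{Id}+\PB)/2$ be its lazy version. Taking $n$ steps of $\PB'$ amounts to stopping the unmodified sampler after a $\mathrm{Binomial}(n,1/2)$ number of iterations.

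\begin{theorem}\label{thm.mixing}
Let $\beta\ge2$ and $0<\epsilon<1/2$, and put $\delta=\epsilon^2/\beta$ and $\ell=\log(1/\delta)$.
\begin{enumerate}
\item For every target,
\[
\tau(\epsilon,\beta,\PM)\le\lceil2\ell\,\tau(\delta,\beta,\PB)\rceil,\qquad
\tau(\epsilon,\beta,\PB')\le\lceil2\ell\,\tau(\delta,\beta,\PM)\rceil,
\]
and $\tau(\epsilon,\beta,\PB')\le\lceil12\ell\,\tau(\delta,\beta,P)\rceil$ for the kernel $P$ of any reversible rule.
\item If the spectrum of $\PB$ lies in $[\kappa-1,1]$ for some $\kappa\in(0,1]$, then $\tau(\epsilon,\beta,\PB)\le\lceil\kappa^{-1}\ell\,\tau(\delta,\beta,\PM)\rceil$.
\item If $\PB$ is ergodic, it is geometrically ergodic if and only if $\PM$ is. The same holds with $\PS$ in place of $\PB$.
\end{enumerate}
\end{theorem}

Sufficient conditions for ergodicity of $\PB$ are given by \citet{DGKSV2023}. \citet{GKGDT2026} found that the same tail conditions govern geometric ergodicity under the two rules for the targets they studied. Part~3 shows that no ergodic example can separate them.

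\subsection{Sharpness}

In the following examples $d=1$, the density $\pi$ is piecewise smooth, and $\Phi$ is the leapfrog map for the force $(\log\pi)'$, which exists outside a locally finite set. Orbits are built by NUTS with the usual flagging criterion.

\begin{proposition}\label{prop.tight}
There are targets, step sizes and functions $f$ with the following properties.
\begin{enumerate}
\item With $N=2$, the ratio $\DB(f)/\DM(f)$ can be arbitrarily close to $1$, and arbitrarily close to $2$.
\item For each $c<7/2$, some $N$ and some reversible rule give $\Dir_P(f)>c\,\DM(f)$.
\item For each $N=2^K\ge4$, one can have $\DM(f)>(N/11)\,\DS(f)$.
\item With $N=2$, there is a sequence of targets along which $\tau(1/4,3,\PB)\to\infty$, although $\tau(\delta,3,\PM)$ has finite limit superior for every $\delta>0$.
\end{enumerate}
\end{proposition}

The last part shows that the laziness in part~1 of Theorem~\ref{thm.mixing} cannot be dropped. The other parts also give sharpness for asymptotic variances. Indeed, suppose that $\Dir_Q(g)>C\Dir_P(g)$, and put $f=g-Qg$. The right-hand side of \eqref{eq.variational} equals $2\Dir_Q(g)$ for $Q$, while for $P$ it is at least $2\Dir_Q(g)^2/\Dir_P(g)$. The variance inequality in \eqref{eq.compare} then fails for $f$.

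\section{A Gaussian illustration}
\label{sec.gauss}

Let $\pi$ be the standard normal distribution, let $\Phi$ be the exact Hamiltonian flow over time $h$, and suppose that no block is flagged. All weights are equal, and the orbit is uniform among the $N$ intervals of length $N$ that contain $0$. Under multinomial selection, $J$ is the difference of two independent uniform points of $\{1,\ldots,N\}$. Under biased progressive selection, the two points are taken from opposite halves; compare Proposition~2 of \citet{GKGDT2026}.

Since $x_j=x\cos(jh)+p\sin(jh)$, the function $f(x)=x$ is an eigenfunction with eigenvalue $\lambda=\E\{\cos(Jh)\}$, and its asymptotic variance is $(1+\lambda)/(1-\lambda)$. As $N\to\infty$ with $Nh=T$ fixed, the two eigenvalues tend to
\[
\lambda_{\mathrm M}=\Big\{\frac{\sin(T/2)}{T/2}\Big\}^2,\qquad
\lambda_{\mathrm B}=\cos(T/2)\Big\{\frac{\sin(T/4)}{T/4}\Big\}^2.
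\]
Table~\ref{tab.gauss} evaluates these expressions. The ratio of the asymptotic variances can exceed two, so the term $\var_\pi(f)$ in \eqref{eq.variance} is needed.

\begin{table}[h]
\centering
\caption{Efficiency for $f(x)=x$ as a function of the orbit duration $T$}
\label{tab.gauss}
\begin{tabular}{lcccc}
$T$ & $\pi/2$ & $\pi$ & $3\pi/2$ & $2\pi$\\ \hline
$\V(f,\PM)$ & 9.56 & 2.36 & 1.20 & 1.00\\
$\V(f,\PB)$ & 5.09 & 1.00 & 0.39 & 0.42\\
$\DB(f)/\DM(f)$ & 1.73 & 1.68 & 1.58 & 1.41
\end{tabular}
\end{table}

\section{Selecting the state versus building the orbit}

Biased progressive selection should be preferred to multinomial selection for estimating expectations, since it costs no more and never increases the asymptotic variance. Further refinement of the rule can gain only a bounded factor in spectral gap, uniformly over targets and dimensions. The reason is that the orbit is one-dimensional. The forward and reverse versions of a move may use different orbits, but both orbits contain the stretch of trajectory between its endpoints, and averages over such stretches are controlled by a maximal inequality that is valid for arbitrary weights. Within reversible schemes of this form, a larger gain has to come from the integrator or from the construction of the orbit.

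Our results leave three things open. The best constant in Theorem~\ref{thm.optimal} is known only to lie in $[7/2,6]$. The theorem concerns the retained orbit, and does not cover rules that move to a state in the final, discarded doubling. Finally, the quantitative comparisons in Theorem~\ref{thm.mixing} are for warm starts; for a chain started at a single point we compare only geometric ergodicity.

\appendix
\section*{Appendix}

We place all the rules on one extended space, consisting of an orbit and a weighted index, and compare their Dirichlet forms there. This device was used for pseudo-marginal algorithms by \citet{STL2017}. The extended space for Hamiltonian Monte Carlo underlies the validity arguments of \citet{Betancourt2017} and \citet{DGKSV2023}. Let $Z\sim\mu$ and $I\sim o(\cdot\mid Z)$, and write $f_j=f(x_j)$ for the values of $f$ along the trajectory of $Z$.

\begin{lemma}\label{lem.index}
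For any non-negative measurable $G$, we have $\E\{G(Z,I)\}=\E\{\sum_{i\in I}q_i\,G(Z_i,I-i)\}$.
\end{lemma}

\begin{proof}
The right-hand side is
\[
\int\sum_I\sum_{i\in I}\frac{w_0w_i\,o(I\mid z)}{W_I}\,G(z_i,I-i)\,\md z.
\]
The involution $(z,I,i)\mapsto(z_i,I-i,-i)$ preserves the product of Lebesgue and counting measures and, by \eqref{eq.symmetry}, leaves the fraction unchanged. We may therefore replace $G(z_i,I-i)$ by $G(z,I)$ and sum over $i$.
\end{proof}

A selection rule defines a stochastic matrix $R(i,j)=r(j-i\mid z_i,I-i)$ on $I$. The rule is orbitwise reversible precisely when these matrices are $q$-reversible. By Lemma~\ref{lem.index},
\begin{equation}\label{eq.orbitform}
\Dir_P(f)=\E\{e_R(f)\},\qquad e_R(f)=\frac12\sum_{i,j\in I}q_iR(i,j)(f_j-f_i)^2.
\end{equation}
For multinomial selection $R(i,j)=q_j$, so
\begin{equation}\label{eq.multinomial}
\DM(f)=\E\{\var_q(f)\},
\end{equation}
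where $\var_q(f)$ is the variance of $(f_j)_{j\in I}$ under $q$. If $R$ is any $q$-reversible stochastic matrix, then expanding about the $q$-mean and using $(a-b)^2\le2a^2+2b^2$ gives
\begin{equation}\label{eq.two}
e_R(f)\le2\var_q(f).
\end{equation}

The next lemma says that biased progressive selection is an antithetic version of independent sampling on the orbit. Related improvements of Gibbs updates on finite sets are due to \citet{FHY1992}, \citet{Liu1996} and \citet{Neal2024}. We write $m_A(g)=W_A^{-1}\sum_{j\in A}w_jg_j$.

\begin{lemma}\label{lem.bps}
Let $A$ be an interval of length $2^k$ with non-negative weights $w$ and $W_A>0$. Let $R_A$ be the matrix of biased progressive selection on $A$, restricted to the states of positive weight. Then $R_A$ is $w$-reversible, and for every $g$,
\begin{equation}\label{eq.bps}
\sum_{i,j}w_iR_A(i,j)\,g_ig_j\le W_A\,m_A(g)^2.
\end{equation}
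\end{lemma}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Let $H$ and $L$ be the halves of $A$, labelled so that $W_H\ge W_L$. If $W_L=0$, then $R_A=R_H$ and we are done. Otherwise, consider the last doubling. From a state in $L$, the rule always samples from $H$. From a state in $H$, it samples from $L$ with probability $W_L/W_H$, and otherwise keeps the candidate produced by $R_H$. Hence
\[
w_iR_A(i,j)=
\begin{cases}
w_iw_j/W_H, & \text{$i$ and $j$ in different halves},\\
(1-W_L/W_H)\,w_iR_H(i,j), & i,j\in H,\\
0, & i,j\in L,
\end{cases}
\]
which is symmetric in $i$ and $j$. Put $a=m_H(g)$ and $b=m_L(g)$. By the inductive hypothesis, the left-hand side of \eqref{eq.bps} is at most
\[
2W_Lab+(W_H-W_L)a^2=\frac{(W_Ha+W_Lb)^2-W_L^2(a-b)^2}{W_H+W_L}\le W_A\,m_A(g)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.order}]
The successive intervals of the doubling procedure are the blocks of $I$ that contain the starting index, so the matrix $R$ of biased progressive selection is $R_I$. It is $q$-reversible by Lemma~\ref{lem.bps}, and
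\[
e_R(f)=\sum_iq_if_i^2-\sum_{i,j}q_iR(i,j)f_if_j\ge\sum_iq_if_i^2-m_I(f)^2=\var_q(f).
\]
Taking expectations in this inequality and in \eqref{eq.two}, and using \eqref{eq.orbitform} and \eqref{eq.multinomial}, gives the result.
\end{proof}

For Theorem~\ref{thm.optimal} we need a weighted form of the Hardy--Littlewood maximal inequality. The covering argument in its proof is classical; see \citet{GK1998}.

\begin{lemma}\label{lem.maximal}
Let $I$ be an interval with positive weights. For $i\in I$, let $\Delta_i=\max_A|f_i-m_A(f)|$, where the maximum is over the intervals $A$ with $i\in A\subseteq I$. Then $\sum_iq_i\Delta_i^2\le3\var_q(f)$.
\end{lemma}

\begin{proof}
Let $g=f-m_I(f)$ and $M_i=\{\max_Am_A(g)\}_+$, the maximum being over the same intervals. Fix $t>0$. The set $\{i:M_i>t\}$ is the union of the intervals $A$ with $m_A(g)>t$. Choose a minimal subfamily with the same union. Among three intervals with a common point, one lies in the union of the other two, so no point belongs to more than two members of this subfamily. Summing $\sum_{i\in A}q_i(g_i-t)\ge0$ over its members gives
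\[
0\le\sum_{i:M_i>t}q_i(g_i-t)+\sum_iq_i(g_i-t)_+ .
\]
Integrating over $t\in(0,\infty)$ and multiplying by two, we obtain $0\le\sum_iq_i\{2g_iM_i-M_i^2+(g_i)_+^2\}$, that is,
\[
\sum_iq_i(M_i-g_i)^2\le\sum_iq_i\{g_i^2+(g_i)_+^2\}.
\]
Define $M_i'$ in the same way from $-g$, so that $\sum_iq_i(M_i'+g_i)^2\le\sum_iq_i\{g_i^2+(-g_i)_+^2\}$. For every admissible $A$,
\[
-(M_i'+g_i)\le m_A(g)-g_i\le M_i-g_i .
\]
Hence $\Delta_i^2\le(M_i-g_i)^2+(M_i'+g_i)^2$, and adding the two bounds gives $\sum_iq_i\Delta_i^2\le3\sum_iq_ig_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.optimal}]
The orbitwise reversible case follows from \eqref{eq.orbitform}--\eqref{eq.two}. In general, let $J\sim r(\cdot\mid Z,I)$. By \eqref{eq.reversible} and volume preservation, $(Z_J,-J)$ has the same law as $(Z,J)$. Let $m=m_A(f)$, where $A$ is the interval with endpoints $0$ and $J$. This is a function of $(Z,J)$ alone, and it is unchanged when $(Z,J)$ is replaced by $(Z_J,-J)$, because the same states are averaged with the same weights. It follows that $f_J-m$ and $f_0-m$ have the same law, so
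\[
\Dir_P(f)=\tfrac12\E\{(f_J-f_0)^2\}\le\E\{(f_J-m)^2\}+\E\{(f_0-m)^2\}=2\E\{(f_0-m)^2\}.
\]
Since $I$ is an interval containing $0$ and $J$, it contains $A$, and therefore $|f_0-m|\le\Delta_0$. Lemmas~\ref{lem.index} and~\ref{lem.maximal} now give
\[
\Dir_P(f)\le2\E(\Delta_0^2)=2\E\Big(\sum_{i\in I}q_i\Delta_i^2\Big)\le6\E\{\var_q(f)\}=6\DM(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.slice}]
Let $S_u=\{j\in I:w_j\ge u\}$, and let $R_u$ be the matrix of biased progressive selection with the indicator weights of $S_u$. By Lemma~\ref{lem.bps}, $R_u$ is symmetric on $S_u$. The matrix of slice selection satisfies
\[
q_iR(i,j)=W_I^{-1}\int_0^{w_i\wedge w_j}R_u(i,j)\,\md u,
\]
so it is $q$-reversible, and \eqref{eq.two} gives the upper bound. For the lower bound, Lemma~\ref{lem.bps} shows that replacing $R_u(i,j)$ by $1/|S_u|$ does not increase the Dirichlet form of $R_u$. Since
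\[
W_I^{-1}\int_0^{w_i\wedge w_j}\frac{\md u}{|S_u|}\ge\frac{q_i\wedge q_j}{N}\ge\frac{q_iq_j}{N},
\]
we obtain $e_R(f)\ge\var_q(f)/N$.
\end{proof}

The next lemma is a weak Poincar\'e argument of the kind developed by \citet{RW2001} and \citet{ALPW2022}.

\begin{lemma}\label{lem.warm}
Let $P$ and $Q$ be $\pi$-reversible with $\Dir_Q\le C\Dir_P$ for some $C\ge1$, and let the spectrum of $P$ lie in $[\kappa-1,1]$, where $\kappa\in(0,1]$. With the notation of Theorem~\ref{thm.mixing}, $\tau(\epsilon,\beta,P)\le\lceil C\kappa^{-1}\ell\,\tau(\delta,\beta,Q)\rceil$.
\end{lemma}

\begin{proof}
We may assume that $k=\tau(\delta,\beta,Q)$ is finite. We have $k\ge1$, since $\pi$ conditioned on a set of probability $1/2$ is $\beta$-warm. Let $g$ be a probability density with respect to $\pi$ with $g\le\beta$. As $1-\lambda^k\le k(1-\lambda)$ on $[-1,1]$,
\[
\var_\pi(g)=\langle g,g-Q^kg\rangle+\langle g,Q^kg-1\rangle
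\le k\Dir_Q(g)+\beta\,\pi\{(Q^kg-1)_+\}\le Ck\,\Dir_P(g)+\beta\delta.
\]
Let $\nu\le\beta\pi$. The density $g_n$ of $\nu P^n$ satisfies $g_n\le\beta$ and $g_{n+1}=Pg_n$. Put $v_n=\var_\pi(g_n)$. Since $1-\lambda^2\ge\kappa(1-\lambda)$ on the spectrum of $P$,
\[
v_n-v_{n+1}=\langle g_n,g_n-P^2g_n\rangle\ge\kappa\,\Dir_P(g_n)\ge\frac{\kappa}{Ck}(v_n-\beta\delta).
\]
Using $v_0\le\beta$, we find $v_n\le\beta\delta+\beta e^{-\kappa n/(Ck)}$, which is at most $2\epsilon^2$ when $n\ge Ck\ell/\kappa$. Finally, $\TV{\nu P^n-\pi}\le v_n^{1/2}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.mixing}]
By \eqref{eq.multinomial} and Lemma~\ref{lem.index}, $\langle f,\PM f\rangle=\E\{m_I(f)^2\}\ge0$. Thus $\PM$, like $\PB'$, has non-negative spectrum. The Dirichlet form of $\PB'$ is $\DB/2$, so parts~1 and~2 follow from Lemma~\ref{lem.warm} and Theorems~\ref{thm.order} and~\ref{thm.optimal}.

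For part~3, Theorem~\ref{thm.order} and Proposition~\ref{prop.slice} show that the three gaps are all positive or all zero, and $\PM$ is geometrically ergodic exactly when its gap is positive. It remains to verify the general fact that $-1$ is not in the spectrum of an ergodic reversible kernel $P$ with positive gap.

Suppose that $\Vert f_n\Vert=1$ and $\Vert f_n+Pf_n\Vert\to0$ in $L^2(\pi)$. Then $\pi(f_n)\to0$ and $\langle|f_n|,P|f_n|\rangle\ge|\langle f_n,Pf_n\rangle|\to1$. Hence $\Dir_P(|f_n|)\to0$, and positivity of the gap gives $|f_n|\to1$ in $L^2(\pi)$. Let $s_n=\pm1$ be the sign of $f_n$, so that $\Vert s_n-f_n\Vert\to0$. Then $\pi(s_n)\to0$ and, for each fixed $k$, $\Vert P^ks_n\Vert\to1$. On the other hand, $|P^ks_n(x)-\pi(s_n)|\le2d_k(x)$, where $d_k(x)=\TV{P^k(x,\cdot)-\pi}$. Thus $\Vert d_k\Vert\ge1/2$ for every $k$, which contradicts ergodicity by dominated convergence.
\end{proof}

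\begin{proof}[Proof of Proposition~\ref{prop.tight}]
Momenta are standard normal, and $\varphi$ denotes the standard normal density.

\emph{The constant $2$ in part 1, and part 2.} Take $\pi=\varphi$ and $f(x)=x$, fix $N$, and let $h\to0$. For almost every $(x,p)$, no block within $[-2N,2N]$ is flagged once $h$ is small. Moreover, $w_j/w_0\to1$ and $(x_j-x_0)/h\to jp$ on this range, with $|x_j-x_0|/h\le C_N(|x|+|p|)$. By dominated convergence, $2\Dir_P(f)/h^2$ tends to the value of $\E(J^2)$ computed with equal weights and no flags. For the laws of $J$ described in Section~\ref{sec.gauss}, this value is $(N^2-1)/6$ for $\PM$ and $(7N^2-4)/24$ for $\PB$. The ratio is $2$ when $N=2$.

Now let $s(j\mid z)$ be the probability that the endpoint of $I$ farther from $0$ is $j$. Propose this endpoint, and accept it with probability $1\wedge\{w_js(-j\mid z_j)\}/\{w_0s(j\mid z)\}$. This rule satisfies \eqref{eq.reversible}. In the limit, $s(j\mid z)=1/N$ for $N/2\le|j|\le N-1$ and every proposal is accepted, so $\E(J^2)=(N-1)(7N-2)/12$. Therefore $\Dir_P(f)/\DM(f)\to(7N-2)/(2N+2)$, which tends to $7/2$ as $N\to\infty$.

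\emph{The constant $1$ in part 1, and part 3.} For $b\ge2$ and $\eta>0$, let $A$ be the set of $x$ for which $x/\eta$ has fractional part less than $1/b$. Let $f$ be its indicator and take $\pi(x)\propto\varphi(x)\{1+(b-1)f(x)\}$. The force is $-x$ almost everywhere, so the trajectories are those of the previous example. Let $I_0$ be the interval of length $N$ given by the random directions when flags are ignored; it is independent of $Z$. As $h\to0$, with probability tending to one, $I=I_0$ and the weights on $I$ are proportional to $1+(b-1)f_j$ up to factors $1+o(1)$. This holds uniformly in $\eta$, because $\pi\le b\varphi$.

For fixed small $h$ and $0<|j|<N$, the law of $x_j$ given $x_0$ is normal with a positive variance that does not depend on $x_0$ or $\eta$. As $\eta\to0$, we therefore have $\mathrm{pr}(x_j\in A\mid x_0\in A)\to1/b$, and also $\pi(A)\to b/(2b-1)$. Below we let $\eta\to0$ and then $h\to0$.

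If $N=2$ and $I=\{i,j\}$, then $e_R(f)$ equals $(q_i\wedge q_j)(f_i-f_j)^2$ for $\PB$ and $q_iq_j(f_i-f_j)^2$ for $\PM$. The event $f_i\ne f_j$ has probability bounded away from zero, and on it the larger of $q_i$ and $q_j$ tends to $b/(b+1)$. Hence $\DB(f)/\DM(f)\to1+1/b$, which is close to $1$ for large $b$.

If $N\ge4$, take $b=N$. The Dirichlet form of $f$ is the stationary probability of moving from $A$ to its complement. Given $x_0\in A$, the expected number of other states of $I_0$ in $A$ tends to $(N-1)/N$, so with probability at least $1/2$ there is at most one. In that case multinomial selection leaves $A$ with limiting probability at least $(N-2)/(3N-2)\ge1/5$. Slice selection can leave $A$ only if $u\le\{1+o(1)\}w_0/N$. Thus $\DM(f)\ge\pi(A)/10-o(1)$ and $\DS(f)\le\pi(A)/N+o(1)$, which proves part~3.

\emph{Part 4.} Let $N=2$ and $h=\sqrt2$. For $a>0$, let $\varphi_\pm$ be the $\mathcal N(\pm a,2)$ densities, and put $\pi_0=(\varphi_++\varphi_-)/2$ and $F(x)=-x-a\,\mathrm{sgn}(x)$. Cut the line into short intervals and integrate $F-(\log\pi_0)'$ from the left end of each. If the intervals are short enough, this gives a piecewise smooth function $v$ with $|v|\le1/a$. The target $\pi\propto\pi_0e^{v}$ then has force $F$, and $\TV{\pi-\pi_0}\to0$ as $a\to\infty$.

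From the position $x$, the other position in the orbit is $y=x\pm hp+h^2F(x)/2\sim\mathcal N\{-a\,\mathrm{sgn}(x),2\}$. If $x>0>y$, the ratio of its weight to that of the current state is
\[
\frac{\pi(y)\varphi_+(x)}{\pi(x)\varphi_-(y)}=e^{v(y)-v(x)}\,\frac{1+e^{ay}}{1+e^{-ax}},
\]
and the case $x<0<y$ is symmetric. The ratio is $1+O(1/a)$, uniformly over $x$ and $y$ of opposite signs with $|x|,|y|\ge1$. A $3$-warm law stays $3$-warm under either kernel. For any fixed number $n$ of steps, the probability that all the pairs $(x,y)$ are of this kind therefore tends to one as $a\to\infty$, uniformly over $3$-warm starts.

Under $\PB$, the sign consequently changes at each of the $n$ steps with probability tending to one. Started from $\pi(\cdot\mid x>0)$, which is $3$-warm for large $a$, the chain is at total variation distance at least $1/2-o(1)$ from $\pi$ at time $n$. Hence $\tau(1/4,3,\PB)\to\infty$.

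Under $\PM$, the chain can be coupled, with probability tending to one, to a chain that tosses a fair coin at each step and, on heads, redraws its position from the opposite component of $\pi_0$. After $n\ge1$ steps the component is uniform, and the position has been redrawn except with probability $2^{-n}$. The distance from $\pi$ is therefore at most $2^{-n}+o(1)$, and $\tau(\delta,3,\PM)\le n$ for all large $a$ whenever $2^{-n}<\delta$.
\end{proof}

\end{document}
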